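\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Nonparametric regression under star-shaped constraints:\\[3pt] a necessary and sufficient condition, and all noise levels}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Prasadan and Neykov showed that a local entropy equation gives the minimax rate of random design regression over a star-shaped class. They assume a bounded diameter, a fixed noise level $\sigma$, and a Bernstein condition on all moments of the increments. We replace the moment condition by one inequality for a truncated second moment, and prove that this inequality is necessary and sufficient for their formula to hold on all star-shaped subclasses. The result extends to finite-variance noise and adversarial contamination. We then remove the restrictions on the diameter and the noise level. For convex classes, a capped entropy equation gives the minimax rate in probability under the same condition, up to constants in the sample size. For star-shaped classes, local entropy can give the wrong answer at low noise. We introduce a radius $\rho_m$, defined through Frostman measures, and show that under an anti-concentrated design the minimax risk of every star-shaped class lies between constant multiples of $\rho_{(1+\gamma)n}^2$ and $\rho_{(1-\gamma)n}^2$, uniformly in $\sigma>0$. Finally, with no condition on the design, we exhibit two convex problems whose pairwise distances agree up to a factor $1+o(1)$ and whose risks differ polynomially.
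\end{abstract}

\section{Introduction}

\citet{PN} identify the minimax risk of regression over a bounded star-shaped class with ${\eps^*}^2$, where $\eps^*$ balances $n\eps^2$ against the local metric entropy. This paper determines which of their hypotheses are needed, and finds the rate when they are dropped. Theorems \ref{thm:star} and \ref{thm:nec} give the exact condition on the design. Theorems \ref{thm:convex} and \ref{thm:thick} cover unbounded classes and all noise levels. Theorem \ref{thm:imposs} shows that no comparable formula holds without a condition on the design.

\subsection{Problem Formulation and Notation}

Let $\PP_X$ be a known distribution on a Polish space, let $\|\cdot\|$ be the norm of $L_2(\PP_X)$, and let $B(f,r)$ be the closed ball. The class $\cF\subseteq L_2(\PP_X)$ is nonempty and closed, with diameter $d\in[0,\infty]$. We observe $Y_i=\bar f(X_i)+\xi_i$ for $i\le n$, where $\bar f\in\cF$ and the pairs $(X_i,\xi_i)$ are i.i.d.\ with $X_i\sim\PP_X$.

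In the \emph{Gaussian model}, $\xi_i\sim\cN(0,\sigma^2)$ is independent of $X_i$, and $\sigma\ge0$ is known. The minimax risk and the minimax quantile are
\[
R_n=\inf_{\hat f}\sup_{\bar f\in\cF}\EE\|\hat f-\bar f\|^2,\qquad
Q_n(\delta)=\inf\Big\{t\ge0:\ \sup_{\bar f\in\cF}\PP(\|\hat f-\bar f\|>t)\le\delta\text{ for some }\hat f\Big\}.
\]
We write $Q_n=Q_n(1/8)$. By Markov's inequality, $Q_n^2\le8R_n$.

In the \emph{robust model} we assume only $\EE[\xi_i|X_i]=0$ and $\EE[\xi_i^2|X_i]\le\sigma^2$, and an adversary who sees the sample may replace up to $\alpha n$ of the pairs $(X_i,Y_i)$. Taking the supremum also over noise laws and adversaries defines $R_{n,\alpha}\ge R_n$ and $Q_{n,\alpha}(\delta)\ge Q_n(\delta)$.

An $r$-packing is a set whose points are more than $r$ apart, and $\cM(r,\cG)$ is the supremum of the sizes of $r$-packings in $\cG$. Fix $c\ge4$. The local packing number is
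\[
M(\eps)=\sup_{f\in\cF}\cM\big(\eps/c,\ \cF\cap B(f,\eps)\big).
\]
Put $\omega(\eps)=\eps^2/(\sigma\vee\eps)^2$. With $\sup\emptyset=0$ and for real $m>0$, define
\begin{equation}
\eps^*=\sup\{\eps>0: n\eps^2/\sigma^2\le\log M(\eps)\},\qquad
\eps_m=\sup\{\eps>0: m\,\omega(\eps)\le\log M(\eps)\}.
\end{equation}
The first radius, used only for $\sigma>0$, is that of \citet{PN} with $\sigma$ made explicit. Both radii are at most $cd$, so no minimum with $d$ is needed.

The class is star-shaped if it contains the segment from some center $f_c\in\cF$ to each of its points. In that case, contraction toward $f_c$ shows that $M$ is non-increasing and that $\cF-\cF$ is stable under multiplication by $[0,1]$. Also, $\cF$ contains a segment of any finite length $\eps\le d/3$, and then $M(\eps)\ge3$. So for star-shaped classes, $\sigma>0$ and $a\ge1$,
\begin{equation}\label{eq:facts}
\eps^*\ge\frac d3\wedge\frac{\sigma}{\sqrt n},\qquad\qquad
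\log M(\eps)\ge\frac{n\eps^2}{a^2\sigma^2}\ \Longrightarrow\ \eps\le a\eps^*.
\end{equation}

Our main condition is that, for a known $\kappa\in(0,1]$,
\begin{equation}\tag{S}\label{S}
\EE\big[h(X)^2\wedge(\sigma\vee\|h\|)^2\big]\ge\kappa\|h\|^2\qquad\text{for all }h\in\cF-\cF.
\end{equation}
It requires no moment beyond the second. For nonconvex classes at low noise we use the stronger anti-concentration condition that, for a known $A\ge1$,
\begin{equation}\tag{A}\label{A}
\PP(|h(X)|\le t\|h\|)\le At\qquad\text{for all }t>0\text{ and all nonzero }h\in\cF-\cF.
\end{equation}
Linear functionals of an isotropic log-concave vector satisfy \eqref{A} with $A=2$. Under \eqref{A} the rate is governed by the following quantity.

\begin{definition}\label{def:thick}
Let $\sigma>0$ and write $s(C)=(\sigma^2+\diam(C)^2)^{1/2}$. A nonempty finite set $C$ is \emph{$m$-thick} if it carries a probability measure $\pi$ with
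\[
\pi(C')\le\big(s(C')/s(C)\big)^m\qquad\text{for all nonempty }C'\subseteq C.
\]
Let $\rho_m$ be the supremum of the diameters of the $m$-thick subsets of $\cF$.
\end{definition}

Local entropy measures the size of a set at one scale. Thickness asks for dimension at least $m$ at every scale between $\sigma$ and the diameter. Both $\eps_m$ and $\rho_m$ are non-increasing in $m$.

Constants, including those in $\lesssim$ and $\asymp$, depend only on $c$ and on whichever of $\kappa,A,\gamma,\Gamma$ occur in the statement. They never depend on $n$ or $\sigma$.

\subsection{Related Works}

Entropy characterizations of minimax rates go back to \citet{LC}; see also \citet{YB} and \citet{N}. \citet{PN} prove $R_n\asymp{\eps^*}^2$ for fixed $\sigma$, assuming that
\begin{equation}\label{eq:bern}
\EE h^{2p}\le\|h\|^2L^{p-1}p!/2\qquad\text{for all }h\in\cF-\cF\text{ and all integers }p\ge2.
\end{equation}
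The strongest extension we know is that of \citet{LN}. They keep \eqref{eq:bern}, note that it forces $d^2\le L$, and obtain the rate $({\eps^*}^2\vee\alpha)\wedge d^2$ in the robust model. Theorem \ref{thm:star} contains both results. We do not treat the sharper dependence on $\alpha$ that Li and Neykov obtain for sub-Gaussian data.

For compact convex sub-Gaussian classes, \citet{Men} bounds the error in probability by what is essentially $\eps_{n/K}$, plus a small remainder. He gives a matching lower bound, whose low-noise part is for centrally symmetric classes. The capped equation is therefore his. Theorem \ref{thm:convex} removes symmetry, compactness, sub-Gaussianity and the remainder. For ellipsoids, \citet{PWX} give a formula valid for general designs, in terms of a random matrix functional.

Our estimator combines the multiscale scheme of \citet{N} with the selection rule of \citet{B06}. Its tests truncate in the manner of \citet{Cat}; \citet{LM} use related tournaments. The distinction between Hellinger and $L_2$ loss in random design regression, which underlies \eqref{S}, is studied by \citet{B04}.

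The proof of Theorem \ref{thm:selfsim} is an elementary form of the bound on the projection entropy of self-similar measures \citep{FH}. Geometric superpositions of codewords appear in \citet{DIPW}. Lower bounds for non-adaptive randomized recovery on $\ell_p$ balls are proved by \citet{KNW} and \citet{KW}. Our results on $\rho_m$ adapt Frostman's lemma and the energy proof of the projection theorem \citep{Mat}. For a fixed prior, related links between dimension and recovery appear in \citet{WV} and \citet{JKDP}.

\subsection{Organization}

Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:upper} constructs the estimator and shows that \eqref{S} is necessary and sufficient. Section \ref{sec:all} treats all noise levels and diameters. Section \ref{sec:ex} contains examples and counterexamples. Proofs not given in the text are in the appendix.

\section{Lower Bound}\label{sec:lower}

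The first lemma collects standard bounds, versions of which appear in \citet{PN} and \citet{LN}.

\begin{lemma}\label{lem:fano}
Let $\sigma>0$.
\begin{enumerate}
\item[(i)] For any class, $\log M(\eps)\ge8n\eps^2/\sigma^2$ implies $Q_n\ge\eps/(2c)$.
\item[(ii)] If $\cF$ is star-shaped, then $Q_n\ge\eps^*/(6c)$, and for $0<\delta\le1/8$,
\[
Q_n(\delta)\ge\tfrac16\big(d\wedge\sigma\sqrt{\log(1/\delta)/n}\big),\qquad Q_{n,\alpha}(\delta)\ge\tfrac16\big(d\wedge\sigma\sqrt\alpha\big).
\]
\end{enumerate}
\end{lemma}

For a totally bounded class these bounds vanish as $\sigma\to0$. In a convex class, however, the fine structure of the unknown function can play the role of noise. This gives a bound for every design.

\begin{theorem}\label{thm:selfsim}
Let $\cF$ be convex and $\sigma\ge0$. If $\log M(\eps)\ge2n\log(16c)$, then $Q_n\ge\eps/(4c)$.
\end{theorem}

For other classes, thick sets supply the fine structure.

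\begin{theorem}\label{thm:energy}
Let $\cF$ be any class satisfying \eqref{A}, let $\sigma>0$, and let $m\ge n+1$. Then
\[
\sigma^2+16Q_n^2\ge(900A)^{-2n/(m-n)}(\sigma^2+\rho_m^2).
\]
\end{theorem}

\section{Upper Bound}\label{sec:upper}

\subsection{A Multiscale Tournament}

Let $\psi(u)=\max\{-1,\min\{u,1\}\}$. For distinct $f,g\in\cF$, put $\tau=\sigma\vee\|g-f\|$ and $w=\tau\psi((g-f)/\tau)$, and define
\[
T_{f,g}=\sum_{i=1}^n\psi\left(\frac{w(X_i)}{16\tau^2}\Big(Y_i-\frac{f(X_i)+g(X_i)}2\Big)\right).
\]
Then $T_{g,f}=-T_{f,g}$. We also set $T_{f,f}=0$. The inner truncation controls the tails of the increment. The outer one controls the noise and the approximation error.

The algorithm takes a deterministic radius $r_0>0$ and an initial estimator $\hat f_0$ with values in a countable subset of $\cF$. Set
\[
\theta=\sqrt\kappa/16,\qquad b=\kappa/8192,\qquad r_j=2^{-j}r_0.
\]
Let $\cL_j$ be a $\theta r_j$-packing of $\cF$ that is maximal under inclusion. It is countable, and we fix an enumeration. Given $\hat f_j$, let $\cO_j=\cL_j\cap B(\hat f_j,2r_j)$. If $\cO_j$ is infinite, set $\hat f_{j+1}=\hat f_j$. Otherwise let $\hat f_{j+1}$ be the first minimizer over $\cO_j$ of
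\[
D_j(f)=\max\{\|f-g\|: g\in\cO_j,\ T_{f,g}\ge0\}.
\]
Since $\|\hat f_{j+1}-\hat f_j\|\le2r_j$, the limit $\hat f=\lim_j\hat f_j$ exists in $\cF$ and is measurable. We make no claim of computational efficiency.

\subsection{Truncated Moment Condition}\label{sec:cond}

Write $\tau=\sigma\vee\|h\|$. For $a\ge1$ we have $h^2\wedge\tau^2\ge a^{-2}h^2\mathbf 1\{|h|\le a\tau\}$. Consequently a single moment bound
\begin{equation}\label{eq:onemoment}
\EE|h|^q\le L'\tau^{q-2}\|h\|^2\qquad(h\in\cF-\cF),
\end{equation}
for some $q>2$, implies \eqref{S} with $\kappa=1/(2a^2)$, where $a^{q-2}=1\vee2L'$. The case $p=2$ of \eqref{eq:bern} already gives \eqref{eq:onemoment} with $q=4$ and $L'=L/\sigma^2$.

A small-ball bound $\PP(|h|\ge u\|h\|)\ge v$ with $u\le1$ also implies \eqref{S}, with $\kappa=u^2v$ for every $\sigma$. In particular, \eqref{A} implies \eqref{S} with $\kappa=1/(8A^2)$.

\subsection{Algorithm Error Bounds}

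\begin{lemma}\label{lem:test}
Assume \eqref{S}. If $f,g\in\cF$ are distinct and $\|\bar f-f\|\le\sqrt\kappa\|f-g\|/4$, then in the robust model
\[
\PP(T_{f,g}\ge0)\le\exp\big(2\alpha n-n\kappa\,\omega(\|f-g\|)/128\big).
\]
\end{lemma}

\begin{proposition}\label{prop:main}
Let $\cF$ be any class satisfying \eqref{S}. Put
\[
N(r)=\cM\big(\theta r,\cF\cap B(\bar f,3r)\big),\qquad p_j=(N(r_j)-1)\,e^{2\alpha n-4bn\omega(r_j)},\qquad e_0=\|\hat f_0-\bar f\|.
\]
In the robust model, for every $J\ge0$,
\begin{align}
\PP(\|\hat f-\bar f\|>5r_J)&\le\PP(e_0>r_0)+\sum_{j<J}p_j,\label{eq:prob}\\
\EE\|\hat f-\bar f\|^2&\le25\Big(r_J^2+\sum_{j<J}r_j^2p_j+\EE\big[e_0^2\mathbf 1\{e_0>r_0\}\big]\Big).\label{eq:risk}
\end{align}
\end{proposition}

Only packing numbers around $\bar f$ appear here. So the estimator adapts to the true function without the convexity that \citet{PN} assume for this purpose.

\begin{theorem}\label{thm:star}
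Let $\cF$ be star-shaped with $d<\infty$, and assume \eqref{S}.
\begin{enumerate}
\item[(i)] There is $K=K(\kappa)$ such that $R_{n,0}\le K(\eps_{n/K}^2+d^2e^{-n/K})$ for all $n$ and $\sigma\ge0$.
\item[(ii)] If $\sigma>0$ and $d\le\Gamma\sigma$ with $\Gamma\ge1$, then for all $n$ and $\alpha\in[0,1]$,
\[
R_n\asymp{\eps^*}^2,\qquad R_{n,\alpha}\asymp{\eps^*}^2\vee(\sigma^2\alpha\wedge d^2).
\]
\end{enumerate}
\end{theorem}

Like \eqref{eq:bern}, condition \eqref{S} passes to subclasses. Among conditions with this property it is the weakest possible.

\begin{theorem}\label{thm:nec}
Let $\cF$ be star-shaped, $\sigma>0$ and $K\ge1$. Suppose that $R_n(\cG)\le K\eps^*(\cG)^2$ for all $n$ and all closed star-shaped $\cG\subseteq\cF$. Then \eqref{S} holds with $1/\kappa=260K\log(4c+2)$.
\end{theorem}

Thus, when $d\lesssim\sigma$, the formula $R_n\asymp{\eps^*}^2$ holds uniformly over $n$ and over the star-shaped subclasses of $\cF$ if and only if \eqref{S} holds.

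\section{Bounds for All Noise Levels and Diameters}\label{sec:all}

When $d=\infty$ the tournament has no top scale at which to start. We supply one through a preliminary estimator.

\subsection{Convex Classes}

\begin{lemma}\label{lem:loc}
Let $\cF$ be convex and assume \eqref{S}. There is $K_1=K_1(\kappa)$ with the following property. If $\eps>0$, $\eps\ge\sigma$, $1\vee\log M(\eps)\le n/K_1$ and $\alpha\le\kappa/32$, then some countably valued estimator $\hat f_0\in\cF$ satisfies, throughout the robust model,
\[
\PP(\|\hat f_0-\bar f\|>K_1n\eps)\le e^{-n/K_1}.
\]
\end{lemma}

\begin{theorem}\label{thm:convex}
Let $\cF$ be convex, possibly unbounded, let $\sigma\ge0$, and assume \eqref{S}. There is $K=K(\kappa)$ such that, whenever $e^{-n/K}\le\delta\le1/8$ and $\alpha\le1/K$,
\[
K^{-1}(\eps_{Kn}+\Delta)\le Q_{n,\alpha}(\delta)\le K(\eps_{n/K}+\Delta),\qquad
\Delta=d\wedge\sigma\sqrt{\alpha+\log(1/\delta)/n}.
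\]
The same bounds, with $\alpha=0$, hold for $Q_n(\delta)$.
\end{theorem}

Some slack in the sample size is unavoidable. Take all linear functionals on $\RR^p$ and $\sigma=0$. Under a standard Gaussian design, $Q_p=0$. If $X$ is instead zero with probability $1/2$ and $\cN(0,2I_p)$ otherwise, the $L_2$ geometry is unchanged and \eqref{S} holds. Yet for $n<2p$ the design matrix has rank below $p$ with probability at least $1/2$, so $Q_n=\infty$.

\subsection{Star-Shaped and Arbitrary Classes}

A class with no large thick subset has an efficient cover by balls of unequal radii.

\begin{lemma}\label{lem:cover}
Let $\sigma>0$ and $\bar s=(\sigma^2+\rho_m^2)^{1/2}<\infty$.
\begin{enumerate}
\item[(i)] A $\rho_m$-packing in $\cF$ of diameter at most $r$ has at most $(1+r^2/\sigma^2)^{m/2}$ points.
\item[(ii)] There are countably many $g_j\in\cF$ and $s_j\in[\sigma,\bar s]$ such that the balls $B(g_j,4s_j)$ cover $\cF$, and
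\[
\sum_{j:\|g_j-f\|\le r}s_j^m\le(5r)^m\qquad\text{for all }f\in\cF\text{ and }r\ge\bar s.
\]
\end{enumerate}
\end{lemma}

The preliminary estimator selects a center $g_j$ whose residuals are small relative to its own radius $s_j$.

\begin{lemma}\label{lem:init}
Assume \eqref{A}, $\sigma>0$, $0<\gamma\le1/2$ and $n\ge16/\gamma^2$. Suppose $\bar s=(\sigma^2+\rho_{(1-\gamma)n}^2)^{1/2}<\infty$, and put $K_0=(200A)^{4/\gamma^2}$. In the Gaussian model, some countably valued estimator $\hat f_0\in\cF$ satisfies
\[
\PP(\|\hat f_0-\bar f\|>x\bar s)\le(K_0/x)^{\gamma^2n/4}\qquad\text{for all }\bar f\in\cF\text{ and }x\ge1.
\]
\end{lemma}

\begin{theorem}\label{thm:thick}
Assume \eqref{A} and $\sigma>0$. The class may be unbounded.
\begin{enumerate}
\item[(i)] If $\cF$ is star-shaped, $0<\gamma\le1/2$ and $n\ge16/\gamma^2$, then with $K=K(A,\gamma)$,
\[
K^{-1}\rho_{(1+\gamma)n}^2\le R_n\le K\rho_{(1-\gamma)n}^2.
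\]
\item[(ii)] With no shape constraint on $\cF$, there is $K=K(A)$ such that for $n\ge K$,
\[
K^{-1}\rho_{Kn}\le Q_n\le K\rho_{n/K}.
\]
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:ex}

\subsection{Linear Functionals}

Let $X\in\RR^p$ be isotropic and identify $x\mapsto\langle\beta,x\rangle$ with $\beta$. Then $\|\cdot\|$ is the Euclidean norm $|\cdot|$.

\subsubsection{The $\ell_1$-ball}

Let the coordinates of $X$ be i.i.d.\ copies of any fixed variable $Z$ with mean $0$ and variance $1$. Symmetrization and Khintchine's inequality give $\EE|\langle\beta,X\rangle|\ge|\beta|\,\EE|Z|/\sqrt8$. By the Paley--Zygmund inequality, \eqref{S} holds with $\kappa$ depending only on $\EE|Z|$. The unit $\ell_1$-ball has $\log M(\eps)\asymp\eps^{-2}\log p$ for $p^{-1/3}\le\eps\le1$, by the entropy bounds of \citet{Sch} and the usual packing by sparse vectors. For $p\ge n^2$ and $n$ large, Theorems \ref{thm:star}(i) and \ref{thm:convex} give
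\[
R_n\asymp R_{n,0}\asymp1\wedge\Big(\sigma\sqrt{\frac{\log p}n}+\frac{\log p}n\Big)\qquad\text{for all }\sigma\ge0.
\]
Neither the design nor the noise needs more than two moments.

\subsubsection{Sparse vectors}

Let $\cF$ consist of all $\ell$-sparse vectors, with no bound on the norm. Assume \eqref{A} and $\sigma>0$. Let $C$ be $m$-thick and put $S=s(C)$. It is covered by $\binom p\ell(3S/\sigma)^\ell$ balls of radius $\sigma$, each of mass at most $(\sqrt5\sigma/S)^m$. Hence
\begin{equation}\label{eq:sparse}
(S/\sigma)^{m-\ell}\le\tbinom p\ell3^\ell5^{m/2}.
\end{equation}
Conversely, let $q=\lfloor p/\ell\rfloor$. Greedy selection gives a code in $\{1,\dots,q\}^\ell$ with Hamming distances above $\gamma\ell$ and size at least $(q^{1-\gamma}/2)^\ell$. Its indicator vectors can be rescaled to a $\rho_m$-packing of diameter at most $\rho_m/\sqrt\gamma$. Lemma \ref{lem:cover}(i) then gives $1+\rho_m^2/(\gamma\sigma^2)\ge(q^{1-\gamma}/2)^{2\ell/m}$. For $\gamma\le1/4$, $\ell\le\gamma n$ and $n\ge16/\gamma^2$, Theorem \ref{thm:thick}(i) yields
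\[
(p/\ell)^{(2-4\gamma)\ell/n}\lesssim1+R_n/\sigma^2\lesssim(p/\ell)^{(2+8\gamma)\ell/n}.
\]
This is the exponential growth found by \citet{Ver} for Gaussian designs, with the constant $2$ in the exponent identified. It agrees with the threshold of \citet{RXZ} for binary signals.

\subsubsection{A union of segments}

Let $\cF$ be the union of the segments from $0$ to the standard basis vectors. Fix $n$ large and take $p$ much larger. Then $\eps_m\ge1$ for $m\le\log p$. In contrast, \eqref{eq:sparse} with $\ell=1$ shows that $\rho_m\to0$ as $\sigma\to0$, for each $m>1$.

Under a Gaussian design, therefore, $R_n\to0$ as $\sigma\to0$. So Theorem \ref{thm:convex} does not extend to star-shaped classes. Under a design with i.i.d.\ symmetric signs, the $p$ endpoints produce at most $2^n$ noiseless response vectors, so $Q_n\ge1/\sqrt2$ for every $\sigma$. So \eqref{A} cannot be weakened to \eqref{S} in Theorem \ref{thm:thick}. Both designs are sub-Gaussian, and they induce the same $L_2$ distances.

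\subsection{Lipschitz Classes}

Let $\cF$ consist of $1$-Lipschitz functions on $\RR^p$, and let $\PP_X$ satisfy a Poincar\'e inequality with constant $C_P$. Applying it to $h^2$ gives $\EE h^4\le\|h\|^4+16C_P\|h\|^2$. This is \eqref{eq:onemoment} with $L'=1+16C_P/\sigma^2$, so \eqref{S} holds. The Laplace design is covered, although \eqref{eq:bern} fails there for $h(x)=x$.

\subsection{No Formula Without a Condition on the Design}

One might hope to drop \eqref{S} by letting the formula use further distances. The natural candidates are the $L_q$ distances and the squared Hellinger distance between the laws of one observation,
\[
H^2(f,g)=1-\EE\exp\big(-(f-g)^2(X)/(8\sigma^2)\big).
\]
The next theorem rules out every such formula that is stable under small distortions of the distances and constant-factor changes of $n$.

\begin{theorem}\label{thm:imposs}
Let $\sigma=1$ and $k\ge100$. There are a compact convex symmetric class of linear functionals and two designs $\PP_X,\PP_X'$ with the following properties.
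\begin{enumerate}
\item[(i)] The two designs induce the same $L_2$ distances, hence the same Kullback--Leibler divergences, and $d\le3$.
\item[(ii)] Their squared Hellinger distances, and their $L_q$ distances for all $1\le q<\infty$, agree up to a factor $1-1/k$.
\item[(iii)] For all $k^7\le n\le k^9$, we have $R_n\asymp{\eps^*}^2\asymp1/k$ under $\PP_X'$, and $R_n\asymp1$ under $\PP_X$.
\end{enumerate}
\end{theorem}

Under $\PP_X'$ the entropy formula is correct for this class and these sample sizes, even though the best constant in \eqref{S} tends to $0$ with $1/k$. This is why Theorem \ref{thm:nec} is stated for subclasses. We do not give a formula for individual classes that violate \eqref{S}.

\appendix

\section{Proofs for Section \ref{sec:lower}}

We write $\vec X=(X_i)_{i\le n}$, $\vec Y=(Y_i)_{i\le n}$ and $f(\vec X)=(f(X_i))_{i\le n}$.

\begin{proof}[Proof of Lemma \ref{lem:fano}]
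The divergence between the samples under $f$ and $g$ is $\mathrm{KL}=n\|f-g\|^2/(2\sigma^2)$. Every test between them has maximal error probability at least $e^{-\mathrm{KL}}/4$ \citep[Theorem 2.2]{Tsy}.

(i) Take an $\eps/c$-packing of a ball of radius $\eps$, of finite size $N\ge2$ with $\log N\ge8n\eps^2/\sigma^2$. An estimate within $\eps/(2c)$ of a packing point identifies that point. If $N\ge8$, Fano's inequality gives error probability at least
\[
1-\frac{n\eps^2/(2\sigma^2)+\log2}{\log N}\ge1-\frac1{16}-\frac13>\frac18.
\]
If $N\le7$, two packing points have $\mathrm{KL}\le\frac14\log7<\log2$, and the two-point bound applies.

(ii) For $\eps<\eps^*$, monotonicity of $M$ lets us apply (i) to $\eps/3$. For the second claim, take two points at distance $\frac13(d\wedge\sigma\sqrt{\log(1/\delta)/n})$. They satisfy $\mathrm{KL}\le\frac1{18}\log(1/\delta)<\log(1/(4\delta))$.

For the third claim, take $h=g-f$ with $\|h\|=\frac13(d\wedge\sigma\sqrt\alpha)$, which we may assume is positive. Given $X$, let $\xi=-2\sigma^2/h(X)$ with probability $h(X)^2/(h(X)^2+4\sigma^2)$, and let $\xi=h(X)/2$ otherwise. This noise has conditional mean $0$ and conditional variance at most $\sigma^2$. Use $\xi$ under $f$ and $-\xi$ under $g$. The two samples then differ only where the first value is drawn, and the expected number of such indices is at most $\alpha n/36$. With probability at least $3/4$, the adversary can reset all these responses to $(f+g)(X_i)/2$, which makes the samples equal. So every test has maximal error probability at least $3/8$.
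\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfsim}]
Take an $\eps/c$-packing $f_1,\dots,f_N$ of some $\cF\cap B(f_\circ,\eps)$ with $\log N\ge2n\log(16c)$. Let $\lambda=1/(8c)$, and let $J_0,J_1,\dots$ be i.i.d.\ uniform on $\{1,\dots,N\}$. Use the prior
\[
\bar f=(1-\lambda)\sum_{l\ge0}\lambda^lf_{J_l}\in\operatorname{conv}\{f_1,\dots,f_N\}\subseteq\cF.
\]
Since $\|\bar f-f_{J_0}\|\le2\lambda\eps=\eps/(4c)$, an estimate within $\eps/(4c)$ of $\bar f$ identifies $J_0$.

Let $Z=(\bar f-f_\circ)(\vec X)$, and let $G\sim\cN(0,I_n)$ be independent of everything else. Consider the conditional mutual informations
\[
\Phi(s)=I(J_0;Z+sG\mid\vec X),\qquad\Psi(s)=I(Z;Z+sG\mid\vec X).
\]
We have $\EE|Z|^2\le n\eps^2$. The Gaussian capacity bound and Jensen's inequality give $\Psi(s)\le\frac n2\log(1+\eps^2/s^2)$ for $s>0$.

Write $Z=(1-\lambda)(f_{J_0}-f_\circ)(\vec X)+\lambda Z'$. Given $\vec X$, the vector $Z'$ has the law of $Z$ and is independent of $J_0$. The chain rule for the pair $(J_0,Z')$ therefore gives
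\[
\Psi(s)=\Phi(s)+\Psi(s/\lambda).
\]
By data processing, $\Phi$ is non-increasing. Hence for every $k\ge1$,
\[
k\Phi(s)\le\sum_{l=1}^k\Phi(\lambda^ls)=\Psi(\lambda^ks)-\Psi(s)\le\frac n2\log\Big(1+\frac{\eps^2}{\lambda^{2k}s^2}\Big).
\]
Dividing by $k$ and letting $k\to\infty$ yields $\Phi(s)\le n\log(8c)$ for all $s>0$. The bound extends to $s=0$ by Fatou's lemma and the lower semicontinuity of mutual information under weak convergence. Finally $I(J_0;\vec X,\vec Y)=\Phi(\sigma)$. By Fano's inequality, any estimate of $J_0$ errs with probability at least $1-(n\log(8c)+\log2)/\log N\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $C$ be $m$-thick with measure $\pi$, put $S=s(C)$, and let $t>Q_n$. Draw $\bar f\sim\pi$, then the data, and then $f'$ from the posterior. Some estimator is within $t$ of $\bar f$ with probability at least $7/8$, and the same holds for $f'$. Hence $\PP(\|\bar f-f'\|\le2t)\ge3/4$.

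Let $\varphi_\sigma$ be the $\cN(0,\sigma^2)$ density, and put
\[
V=\sum_{g\in C}\pi(g)\prod_{i=1}^n\varphi_\sigma(Y_i-g(X_i)).
\]
Let $Z$ be the same sum restricted to $\|g-\bar f\|\le2t$. Then $Z/V\le1$ and $\EE[Z/V]\ge3/4$.

We first bound $\EE Z$ from below. Fix $f_\circ\in C$. With probability at least $3/4$, $\vec Y$ lies in the Euclidean ball of radius $2S\sqrt n$ around $f_\circ(\vec X)$. This ball has volume at most $(8\pi eS^2)^{n/2}\le(9S)^n$. Now $V$ is the conditional density of $\vec Y$ given $\vec X$, evaluated at the data. So $\PP(V\le\lambda)\le1/2$ for $\lambda=(9S)^{-n}/4$. Thus $3/4\le1/2+\EE Z/\lambda$, that is,
\begin{equation}\label{eq:Zlow}
\EE Z\ge(9S)^{-n}/16.
\end{equation}

Next we bound $\EE Z$ from above. A centered Gaussian density is a mixture of uniform densities on intervals $[-a,a]$. So \eqref{A} gives, for $h\in\cF-\cF$,
\[
\EE\varphi_\sigma(\xi+h(X))=\EE\varphi_{\sqrt2\sigma}(h(X))\le\frac1\sigma\wedge\frac A{2\|h\|}\le\frac{\sqrt2A}{(\sigma^2+4\|h\|^2)^{1/2}}.
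\]
Fix $\bar f$, and put $U(g)=(\sigma^2+4\|g-\bar f\|^2)^{1/2}/S$ and $u_0=(\sigma^2+16t^2)^{1/2}/S$. Thickness gives $\pi(U\le u)\le u^m$ for all $u>0$. Summing over dyadic shells and using $m\ge n+1$,
\[
\EE[Z\mid\bar f]\le\Big(\frac{\sqrt2A}S\Big)^n\sum_{l\ge0}\Big(\frac{2^{l+1}}{u_0}\Big)^n(2^{-l}u_0)^m\le2\Big(\frac{2\sqrt2A}S\Big)^nu_0^{m-n}.
\]
With \eqref{eq:Zlow}, this gives $u_0^{m-n}\ge(18\sqrt2A)^{-n}/32\ge(900A)^{-n}$. Let $t\downarrow Q_n$ and take the supremum over $C$.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Put $v=\|w\|$. By \eqref{S}, $v^2\ge\kappa\|f-g\|^2$, so $\|\bar f-f\|\le v/4$. Since $w\cdot(g-f)\ge w^2$ pointwise, a clean observation satisfies
\[
w\cdot\big(Y-(f+g)/2\big)\le U:=w\cdot\big(\xi+\bar f-f-w/2\big),
\]
where all functions are evaluated at $X$. Using $|w|\le\tau$ and $\EE[\xi|X]=0$,
\[
\EE U\le-v^2/4,\qquad\EE U^2\le\sigma^2v^2+\tau^2(3v/4)^2\le2\tau^2v^2.
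\]
The inequality $e^{\psi(z)}\le1+z+z^2$ holds for all real $z$. Therefore
\[
\EE e^{\psi(U/(16\tau^2))}\le1-\frac{v^2}{64\tau^2}+\frac{v^2}{128\tau^2}\le\exp\big(-\kappa\,\omega(\|f-g\|)/128\big).
\]
The function $\psi$ is non-decreasing, and contamination changes $T_{f,g}$ by at most $2\alpha n$. The exponential Markov inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
If $N(r_j)=\infty$, let $E_j$ be the whole sample space. Otherwise fix $f_j^*\in\cL_j$ within $\theta r_j$ of $\bar f$. Let $E_j$ be the event that $T_{f_j^*,g}\ge0$ for some $g\in\cL_j\cap B(\bar f,3r_j)$ with $\|g-f_j^*\|>r_j/4$. There are at most $N(r_j)-1$ such $g$, and $\omega(r_j/4)\ge\omega(r_j)/16$. So Lemma \ref{lem:test} gives $\PP(E_j)\le p_j$.

Suppose that $\|\hat f_j-\bar f\|\le r_j$ and that $E_j$ does not occur. Then $f_j^*\in\cO_j\subseteq B(\bar f,3r_j)$, the set $\cO_j$ is finite, and $D_j(f_j^*)\le r_j/4$. Antisymmetry of $T$ and the choice of $\hat f_{j+1}$ give
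\[
\|\hat f_{j+1}-f_j^*\|\le D_j(\hat f_{j+1})\vee D_j(f_j^*)\le r_j/4.
\]
Hence $\|\hat f_{j+1}-\bar f\|\le r_{j+1}$. We always have $\|\hat f-\hat f_J\|\le4r_J$. So if $e_0\le r_0$ and none of $E_0,\dots,E_{J-1}$ occurs, the error is at most $5r_J$. This proves \eqref{eq:prob}.

If $e_0\le r_0$ and $E_j$ is the first of these events to occur, the error is at most $5r_j$. If $e_0>r_0$, it is at most $e_0+4r_0\le5e_0$. This proves \eqref{eq:risk}. The argument is pathwise, so $\hat f_0$ may use the same sample.
\end{proof}

We record a bound on $N(r)$. Let $k_0=\lceil\log_c(6/\theta)\rceil$. For $f\in\cF$, the set $\cF\cap B(f,s)$ is covered by $M(s)$ balls of radius $s/c$ with centers in $\cF$. Iterating $k_0$ times from $s=3r$ gives
\begin{equation}\label{eq:iterate}
N(r)\le\prod_{l=0}^{k_0-1}M(3r/c^l),\qquad\text{where every }3r/c^l>\theta r/2.
\end{equation}
If $r\ge2\eps_m/\theta$, it follows that $\log N(r)\le9k_0m\,\omega(r)$. So for $m\le bn/(9k_0)$,
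\begin{equation}\label{eq:pj}
r_j\ge2\eps_m/\theta\ \text{ and }\ b\,\omega(r_j)\ge2\alpha\quad\Longrightarrow\quad p_j\le e^{-2bn\omega(r_j)}.
\end{equation}
We also use the elementary bound $\sum_jr_j^2e^{-xr_j^2}\lesssim r_0^2\wedge x^{-1}$ for $x>0$.

\begin{proof}[Proof of Theorem \ref{thm:star}]
Assume $d>0$. Take $r_0=d$, any fixed $\hat f_0\in\cF$, and $m=bn/(9k_0)$.

(i) Apply \eqref{eq:risk} and \eqref{eq:pj} with the first $J$ such that $r_J<2\eps_m/\theta$, letting $J\to\infty$ if $\eps_m=0$. The terms with $r_j>\sigma$ contribute at most a constant times $d^2e^{-2bn}$. The other terms exist only if $\sigma>0$. They contribute at most a constant times $d^2\wedge(\sigma^2/n)\le9{\eps^*}^2\le9\eps_m^2$, by \eqref{eq:facts} and $m\le n$.

(ii) The lower bounds follow from Lemma \ref{lem:fano}. For $r\le cd$ we have $\omega(r)\ge r^2/(c\Gamma\sigma)^2$. So \eqref{eq:facts} gives $\eps_m\lesssim\eps^*$, and \eqref{eq:pj} applies whenever $r_j\ge K(\eps^*\vee\sigma\sqrt\alpha)$, for a large constant $K$. By \eqref{eq:risk}, $R_{n,\alpha}\lesssim{\eps^*}^2+\sigma^2\alpha+\sigma^2/n$. Combine this with $R_{n,\alpha}\le d^2$ and \eqref{eq:facts}.
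\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $h=f-g$ with $f,g\in\cF$ and $0<\|h\|\le\sigma$. The class $\cG=[f_c,f]\cup[f_c,g]$ is closed and star-shaped, and its local packing numbers are at most $4c+2$. With $K'=K\log(4c+2)$, the hypothesis gives $Q_n(\cG)^2\le8K'\sigma^2/n$. Choose
\[
n=\lceil72K'\sigma^2/\|h\|^2\rceil\le73K'\sigma^2/\|h\|^2.
\]
Then $Q_n(\cG)\le\|h\|/3$, so some test of $f$ against $g$ has both error probabilities at most $1/8$. The total variation distance between the two samples is thus at least $3/4$. By Le Cam's inequality,
\[
\tfrac9{16}\le1-(1-H^2(f,g))^{2n}\le2nH^2(f,g)\le2n\,\EE[h^2\wedge\sigma^2]/\sigma^2.
\]
Hence $\EE[h^2\wedge\sigma^2]\ge\|h\|^2/(260K')$. If $\|h\|>\sigma$, apply this to $\sigma h/\|h\|\in\cF-\cF$.
\end{proof}

\section{Proofs for Section \ref{sec:all}}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Let $k=\lfloor\log M(\eps)\rfloor+1\le2n/K_1$ and $W=4(k+1)\eps$.

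\textsc{Part 1:} $\cF$ lies within distance $W$ of an affine space $V$ of dimension less than $k$.

By volume comparison, $\cF$ contains no $k$-dimensional ball of radius $\eps$, since otherwise $M(\eps)\ge c^k$. Fix $f_\circ\in\cF$ and let $\cF_r=\cF\cap B(f_\circ,r)$. Suppose $\cF_r$ has affine dimension at least $k$. Choose a $k$-simplex in $\cF_r$ with at least half the supremal volume. The reciprocals of its heights sum to the reciprocal of its inradius, so some height is at most $(k+1)\eps$. Every point of $\cF_r$ is within $2(k+1)\eps$ of the affine hull of the corresponding facet, since otherwise replacing the opposite vertex would more than double the volume. Translate this hull to pass through $f_\circ$.

Whatever the dimension of $\cF_r$, we obtain orthogonal vectors $u_1^r,\dots,u_{k-1}^r$, each of norm $0$ or $1$, such that
\[
\Big\|f-f_\circ-\sum_i\langle f-f_\circ,u_i^r\rangle u_i^r\Big\|\le W\qquad(f\in\cF_r).
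\]
Along a sequence $r\to\infty$, each $u_i^r$ converges weakly to some $u_i$. By weak lower semicontinuity of the norm, $V=f_\circ+\operatorname{span}\{u_i\}$ has the required property.

\textsc{Part 2:} The estimator.

Let $(f_l)$ be dense in $\cF$, and choose $v_l\in V$ with $\|f_l-v_l\|\le W$. Put $u=W\sqrt{40/\kappa}$ and $q_l=\PP(|Y-v_l(X)|>u)$. Let $\hat q_l$ be the corresponding frequency in the observed sample. Set $\hat f_0=f_{\hat l}$, where $\hat l$ is the first minimizer of $\hat q_l$.

If $\|f_l-\bar f\|\le W$, then $\EE(Y-v_l(X))^2\le5W^2$, so $q_l\le\kappa/8$. Now let $h=\bar f-f_l$ have norm at least $18W/\kappa$. Then $\|h\|\ge\sigma$, and \eqref{S} gives $\PP(|h|>\sqrt{\kappa/2}\,\|h\|)\ge\kappa/2$. Moreover $\sqrt{\kappa/2}\,\|h\|\ge2u$, and $\PP(|\xi+f_l-v_l|>u)\le2W^2/u^2=\kappa/20$. Hence $q_l>3\kappa/8$.

The sets $\{(x,y):|y-v(x)|>u\}$ with $v\in V$ have VC dimension $O(k)$. The expected uniform deviation of their clean frequencies is therefore $O(\sqrt{k/n})$ \citep[Theorem 8.3.23]{Vsh}. For $K_1$ large, the bounded differences inequality makes this deviation at most $\kappa/32$ with probability at least $1-e^{-n/K_1}$. Contamination adds at most $\kappa/32$. On this event $q_{\hat l}\le\kappa/4$, so $\|\hat f_0-\bar f\|<18W/\kappa\le K_1n\eps$.
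\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Suppose $Kn\omega(\eps)\le\log M(\eps)$ with $K$ large. Then $Q_n\ge\eps/(4c)$, by Lemma \ref{lem:fano}(i) if $\eps\le\sigma$ and by Theorem \ref{thm:selfsim} otherwise. Together with Lemma \ref{lem:fano}(ii), this proves the lower bounds.

For the upper bound, let $m=n\min\{b/(9k_0),1/K_1\}$ and assume $\eps_m<\infty$. Take $K$ large, and note that the condition on $\delta$ forces $n\ge2K$. Let $t>0$ satisfy
\[
t\ge2\eps_m/\theta,\qquad bt^2\ge\sigma^2\big(2\alpha+\log(1/\delta)/n\big).
\]
Then $\eps=\sigma\vee t$ exceeds $\eps_m$, so $\log M(\eps)<m$. Start the tournament from the estimator of Lemma \ref{lem:loc}, with $r_0=K_1n\eps$. Let $J$ be the first index with $r_J<t$.

Since $2\alpha\le b$, \eqref{eq:pj} applies to every $j<J$. The terms with $r_j\le\sigma$ sum to at most $\sum_{l\ge0}\delta^{2\cdot4^l}\le\delta/4$. At most $1+\log_2(K_1n)$ terms have $r_j>\sigma$. By \eqref{eq:prob},
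\[
\PP(\|\hat f-\bar f\|>5t)\le e^{-n/K_1}+\big(1+\log_2(K_1n)\big)e^{-2bn}+\delta/4\le\delta
\]
for $K$ large. Take the infimum over $t$, and use the trivial bound $Q_{n,\alpha}(\delta)\le d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Given a finite or infinite sequence of distinct points $f_1,f_2,\dots$ of $\cF$, assign masses recursively by
\[
\mu(f_k)=\min\big\{s(C)^m-\mu(C\setminus\{f_k\}):\ f_k\in C\subseteq\{f_1,\dots,f_k\}\big\}.
\]
By induction the masses are nonnegative, and $\mu(C)\le s(C)^m$ for all nonempty finite $C$. Equality holds for some $C_k\ni f_k$. The normalized restriction of $\mu$ shows that $C_k$ is $m$-thick, so $\diam(C_k)\le\rho_m$.

(i) Apply the construction to a finite $\rho_m$-packing $G$. Every $C_k$ is a singleton, so every point has mass $\sigma^m$. Hence $|G|\sigma^m\le s(G)^m$.

(ii) Apply it to a dense sequence. Group the sets $C_k$ by the integer $l\ge0$ for which $2^{-l-1}\bar s<s(C_k)\le2^{-l}\bar s$. In increasing order of $l$, select from each group a maximal family of sets that are disjoint from one another and from all earlier selections. Then each $C_k$ meets a selected set $C_j$ with $s(C_k)\le2s(C_j)$.

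For each selected set, choose $g_j\in C_j$ and put $s_j=s(C_j)$. Every $f_k$ lies in some $B(g_j,3s_j)$. Since $s_j\ge\sigma>0$, the balls $B(g_j,4s_j)$ cover $\cF$. For $r\ge\bar s$, the selected sets with $\|g_j-f\|\le r$ are disjoint subsets of $B(f,2r)$, with masses $s_j^m$. Any finite union of them has mass at most $(\sigma^2+16r^2)^{m/2}\le(5r)^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:init}]
Use Lemma \ref{lem:cover}(ii) with $m=(1-\gamma)n$. Let $\Lambda_j$ be the least $u\ge0$ such that $|Y_i-g_j(X_i)|\le us_j$ for at least $(1-\gamma/2)n$ indices $i$. Let $\hat f_0$ be the first $g_j$ with $\Lambda_j\le\inf_l\Lambda_l+1$. Put $u=x^{\gamma/4}\ge1$.

Choose $j^*$ with $\|\bar f-g_{j^*}\|\le4s_{j^*}$. Then $\EE(Y-g_{j^*}(X))^2\le17s_{j^*}^2$. Markov's inequality and a union bound over sets of indices give
\[
\PP(\Lambda_{j^*}>u)\le2^n(17/u^2)^{\gamma n/2}\le5^nx^{-\gamma^2n/4}.
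\]
Off this event, the selected index has $\Lambda_j\le2u$.

Let $r\ge\bar s$ and $r<\|g_j-\bar f\|\le2r$. Conditioning on $\xi$ and using \eqref{A},
\[
\PP\big(|Y-g_j(X)|\le2us_j\big)\le A(2us_j+\EE|\xi|)/r\le3Aus_j/r.
\]
So $\PP(\Lambda_j\le2u)\le2^n(3Aus_j/r)^{(1-\gamma/2)n}$. Over these indices $j$,
\[
\sum_js_j^{(1-\gamma/2)n}\le\bar s^{\gamma n/2}\sum_js_j^m\le\bar s^{\gamma n/2}(10r)^m.
\]
Their probabilities therefore sum to at most $(60Au)^n(\bar s/r)^{\gamma n/2}$. Summing over $r=2^lx\bar s$ with $l\ge0$ gives at most $2(60A)^nx^{-\gamma n/4}$. The total failure probability is at most $(200A)^nx^{-\gamma^2n/4}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
\textsc{Part 1:} Lower bounds.

An $m$-thick set of diameter $\rho>0$ is covered by $M(\rho)$ subsets of diameter at most $\rho/2$. Each has mass at most $\big(1-\frac34\rho^2/(\sigma^2+\rho^2)\big)^{m/2}$. Hence
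\begin{equation}\label{eq:thickent}
\log M(\rho)\ge\frac{3m\rho^2}{8(\sigma^2+\rho^2)}.
\end{equation}

For (i), take $m=(1+\gamma)n$ and $\eta=(900A)^{-2/\gamma}$. If $\eta\rho_m^2\ge2\sigma^2$, Theorem \ref{thm:energy} gives $32Q_n^2\ge\eta\rho_m^2$. Otherwise \eqref{eq:thickent} and \eqref{eq:facts} give $\rho_m\lesssim\eps^*$, and Lemma \ref{lem:fano}(ii) applies.

For (ii), take $m=Kn$ with $K\ge43$ so large that $(900A)^{-2/(K-1)}\ge3/4$. If $\rho_m\ge\sigma$, Theorem \ref{thm:energy} gives $32Q_n^2\ge\rho_m^2$. Otherwise \eqref{eq:thickent} and Lemma \ref{lem:fano}(i) give $Q_n\ge\rho_m/(2c)$.

\textsc{Part 2:} The initial estimator.

For (i), now take $m=(1-\gamma)n$. For (ii), take $\gamma=1/2$ and $m=n/K$ with $K\ge64$. Assume $\rho_m<\infty$. Let $\hat f_0$ and $\bar s$ be as in Lemma \ref{lem:init}, and put $a=\gamma^2n/4\ge4$ and $r_0=2K_0\bar s\le3K_0(\sigma\vee\rho_m)$. That lemma, summed over dyadic shells, gives
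\[
\PP(e_0>r_0)\le2^{-a}\le1/16,\qquad\EE\big[e_0^2\mathbf 1\{e_0>r_0\}\big]\le8r_0^22^{-a}.
\]
If $\rho_m\ge\sigma$, this proves both upper bounds. So let $\rho_m<\sigma$, and run the tournament with $\kappa=1/(8A^2)$. Put $x_j=bnr_j^2/(3K_0\sigma)^2$, so that $x_j\le bn\omega(r_j)$. If $\log N(r_j)\le x_j$, then $p_j\le e^{-3x_j}$.

\textsc{Part 3:} The upper bound in (i).

Two points at distance at most $\sigma/\sqrt n$ form an $m$-thick set under the uniform measure, because $(1+1/n)^{m/2}<2$. Hence $\rho_m\ge(d/3)\wedge(\sigma/\sqrt n)$, and we may assume $\rho_m>0$. Lemma \ref{lem:cover}(i) gives $\log M(c\rho_m)\le2nc^2\rho_m^2/\sigma^2$. By \eqref{eq:iterate} and monotonicity of $M$,
\[
\log N(r_j)\le k_0\log M(c\rho_m)\le x_j
\]
whenever $r_j\ge K'\rho_m$, for a large constant $K'$. Now \eqref{eq:risk} yields
\[
R_n\lesssim\rho_m^2+\sigma^2/n+\sigma^22^{-a}\lesssim\rho_m^2+\sigma^2/n.
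\]
Since also $R_n\le d^2$, the lower bound on $\rho_m$ gives $R_n\lesssim\rho_m^2$.

\textsc{Part 4:} The upper bound in (ii).

If $\theta r_j\ge\rho_m$, Lemma \ref{lem:cover}(i) gives $\log N(r_j)\le18mr_j^2/\sigma^2\le x_j/2$ for $K$ large. For such $j$, either $p_j=0$, or $N(r_j)\ge2$ and hence $x_j\ge2\log2$. These $p_j$ therefore sum to at most $\sum_{l\ge0}2^{-6\cdot4^l}<1/16$. By \eqref{eq:prob}, $Q_n\le5\rho_m/\theta$.
\end{proof}

\section{Proofs for Section \ref{sec:ex}}

\begin{proof}[Proof of Theorem \ref{thm:imposs}]
Let $p\ge k^8$ be large. Write $x=(u,w,z)\in\RR\times\RR\times\RR^p$, and let $\cF$ consist of the functions
\[
f_{a,\beta}(x)=a(u+w)+\langle\beta,z\rangle,\qquad|a|\le1,\ |\beta|\le1.
\]
Let $(G_0,G)\sim\cN(0,I_{1+p})$. Under $\PP_X$,
\[
X=\begin{cases}(k^5,0,0)&\text{with probability }k^{-10},\\(0,G_0,k^2G)&\text{with probability }k^{-5},\\0&\text{otherwise.}\end{cases}
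\]
Under $\PP_X'$, replace $G$ by $\zeta G/\sqrt{1-1/k}$, where $\zeta$ is an independent Bernoulli variable with mean $1-1/k$. Under both designs,
\[
\|f_{a,\beta}\|^2=(1+k^{-5})a^2+|\beta|^2/k.
\]
This proves (i).

The designs differ only in the second case. There, under $\PP_X$, an increment is centered Gaussian with some variance $v$. Under $\PP_X'$ it is centered Gaussian given $\zeta$, with a variance $v'$ such that
\[
\EE v'=v,\qquad v'\le v/(1-1/k),\qquad\PP(v'\ge v)\ge1-1/k.
\]
The last two facts give the claim for $L_q$. The contribution to $H^2$ is proportional to $\chi(v)=1-(1+v/4)^{-1/2}$, which is nonnegative, increasing and concave. Hence $(1-1/k)\chi(v)\le\EE\chi(v')\le\chi(v)$. This proves (ii).

Under $\PP_X'$, the statistic $\hat a=(k^6/n)\sum_iw_iY_i\mathbf 1\{z_i=0\}$ is unbiased for $a$, with variance at most $4k^6/n\le4/k$. Clip it to $[-1,1]$ and estimate $\beta$ by $0$. This gives $R_n\le6/k$. The class contains a $p$-dimensional ball of radius $k^{-1/2}$, and $p\ge n/k$, so ${\eps^*}^2\ge1/k$. With Lemma \ref{lem:fano}(ii), we obtain $R_n\asymp{\eps^*}^2\asymp1/k$.

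Under $\PP_X$, compare $a=0$ with $a=1/4$, giving $\beta$ the prior $\cN(0,I_p/(2p))$ in both cases. By the law of large numbers, we can choose $p$ so that, for all $n\le k^9$, each of the following events has probability at most $1/100$:
\begin{itemize}
\item $|\beta|>1$;
\item the Gram matrix of the nonzero $z_i$ has an eigenvalue below $k^4p/2$;
\item the point $(k^5,0,0)$ is sampled.
\end{itemize}
Condition on a design outside the last two events. The responses with $z_i\ne0$ are jointly Gaussian, with means $aw_i$ and a covariance that does not depend on $a$ and is at least $k^4I/4$. The other responses are pure noise. The conditional divergence between the hypotheses is thus at most $\sum_iw_i^2/(8k^4)$, whose mean is $n/(8k^9)\le1/8$.

By Pinsker's and Jensen's inequalities, the total variation distance between the two mixtures is at most $1/4+2/100$. After conditioning the priors on $|\beta|\le1$, it is at most $1/4+4/100<1/2$. The two priors are then supported in $\cF$, at distance at least $1/4$ from each other. Hence $Q_n\ge1/8$, and $1/512\le R_n\le d^2\le9$.
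\end{proof}

\end{document}
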